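\documentclass[11pt,a4paper,fleqn]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Th}{Th}
\newcommand{\cB}{\mathcal{B}}
\def\hmix{h$^{\mathrm{mix}}$}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{claima*}{Claim~A}
\newtheorem*{claimb*}{Claim~B}
\newtheorem*{claimc*}{Claim~C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Spherically complete Hensel minimal fields: a short proof]
{A short proof that Hensel minimal valued fields have spherically complete models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradley-Williams and Halupczok showed that a $0$-\hmix-minimal valued field
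which has equi-characteristic $0$ or is finitely ramified has a spherically
complete immediate elementary extension. We give a short proof, directly from
the definition of Hensel minimality. The same lemmas show that the extension
is unique up to isomorphism.
\end{abstract}

\maketitle

Successive approximation works best in valued fields that are
\emph{spherically complete}, that is, in which the members of any chain of
balls have a point in common. By Kaplansky \cite[Theorem~4]{Kap1942}, these are
exactly the \emph{maximal} valued fields, those without proper immediate
extensions, and by Krull \cite{Kru1932}, one can reach such a field from any
valued field by an immediate extension.

When the field carries additional structure, one would like this extension to
be elementary as well. For pure Henselian valued fields of
equi-characteristic $0$, the Ax--Kochen/Ershov principle takes care of this,
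and Kaplan \cite[Corollary~1.12]{Kap2021} treated power bounded $T$-convex
valued fields. Both classes are Hensel minimal in the sense of
\cite{CHR,CHRV}. The general result is due to Bradley-Williams and Halupczok:

\begin{thmintro}[{\cite[Theorem~1]{BWH}}]\label{t.main}
Let $K$ be an expansion of a valued field of characteristic $0$. Assume one of
the following:
\begin{itemize}
\item $K$ has equi-characteristic $0$ and its theory is $0$-h-minimal;
\item $K$ has mixed characteristic, is finitely ramified, and its theory is
$0$-\hmix-minimal.
\end{itemize}
Then there is an immediate elementary extension $L \succ K$ that is
spherically complete, and therefore maximal.
\end{thmintro}

The proof in \cite{BWH} applies Zorn's Lemma to immediate elementary
extensions. Its main task is to show that $\acl(K,\alpha)$ is again such an
extension when $\alpha$ is a pseudo Cauchy limit over $K$. A combinatorial
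lemma separates the points of a finite set by their leading term differences.
Combined with preparation of definable families, this gives
$\acl(K,\alpha)=\dcl(K,\alpha)$. Sets of tuples of leading terms definable over
that field are then shown to be definable over $K$, and the Tarski--Vaught
test completes the step.

In this note, Zorn's Lemma is applied to mere sets of parameters
$A\supseteq K$, subject to one condition: \emph{every non-empty $A$-definable
set of leading terms contains the leading term of an element of $K$.} Since
this asks only for a point of the set, and not for a definition of it over $K$,
it is easy to preserve. To adjoin an algebraic element, one takes a union over
its conjugates. To adjoin a limit of a chain of balls, one takes an
intersection over a small ball of the chain. A maximal such set is the desired
model. The combinatorics of finite sets, the equality of $\acl$ and $\dcl$,
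the preparation of families and the descent of definitions to $K$ are all
unnecessary, and one argument covers both cases of the theorem.

The condition on $A$ is borrowed from model theory over a predicate. It is a
one-variable version of the Tarski--Vaught property of Lachlan \cite{Lac},
called completeness by Pillay and Shelah \cite{PS}; see
\cite[Section~2]{Usv}. Our Claim~A is the usual argument that realizing an
isolated type preserves a condition of this kind. From \cite{BWH} we keep the
use of Zorn's Lemma inside a saturated model, as well as two ideas that are
reproved here in reduced form: Lemma~\ref{l.chain} is a version of
\cite[Lemma~2.4]{BWH} for a single set, and our Claim~B is a version with a
single centre of the Tarski--Vaught step in \cite[Proposition~3.1]{BWH}.

The proof occupies Sections~\ref{s.lem} and~\ref{s.main}. In
Section~\ref{s.qu}, which is not needed for it, we answer the question of
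uniqueness raised in \cite{BWH}.

\section{Notations and Assumptions}

The notation follows \cite{CHR,BWH}. Let $F$ be a valued field of
characteristic $0$. The letters $m$ and $n$ always denote positive integers.
\begin{itemize}
\item The valuation $|\cdot|$ is written multiplicatively, with value group
$\Gamma_F^\times$. If the residue characteristic is $p>0$, then $F$ is
\emph{finitely ramified} when the interval $[|p|,1]$ of $\Gamma_F^\times$ is
finite.
\item A \emph{ball} is a set $B_{\le r}(a)=\{x\in F:|x-a|\le r\}$ with $a\in F$
and $r\in\Gamma_F^\times$. (Admitting open balls does not change the notion of
spherical completeness, since a closed ball lies between any two strictly
nested balls.)
\item We put $\RV_{|n|,F}:=(F^\times/\{x:|x-1|<|n|\})\cup\{0\}$, an imaginary
sort, and write $\rv_{|n|}\colon F\to\RV_{|n|,F}$ for the \emph{leading term}
map. Thus
\begin{equation}\label{e.rv}
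\rv_{|n|}(x)=\rv_{|n|}(y)\iff x=y\ \text{ or }\ |x-y|<|n|\cdot|y|.
\end{equation}
The index $|n|$ is dropped when $n=1$. An extension $F'\supseteq F$ is
immediate exactly when $\RV_{F'}=\RV_F$.
\item By $\acl$ we mean model theoretic algebraic closure in the field sort.
\end{itemize}

All that we use about Hensel minimality is its definition.

\begin{defn}[{\cite[Definition~2.2.1]{CHRV}}]\label{d.hmin}
A theory of expansions of valued fields of characteristic $0$ is
\emph{$0$-\hmix-minimal} if the following holds in each of its models $M$.
For every $A\subseteq M$, every $n$ and every $(A\cup\RV_{|n|,M})$-definable
$X\subseteq M$, there are an $m$ and a finite non-empty $A$-definable set
$C\subseteq M$ such that the tuple $(\rv_{|m|}(x-c))_{c\in C}$ determines
whether $x\in X$.
\end{defn}

(In \cite{CHRV}, this is required with $|m|\lambda$ in place of $|m|$ for all
$\lambda\le1$; the case $\lambda=1$ stated here implies the others.) In
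equi-characteristic $0$ we have $|m|=|n|=1$, and the condition is
\emph{$0$-h-minimality} \cite[Definition~1.2.3]{CHR}.

From now on, $K$ is as in Theorem~\ref{t.main} and $M$ is an elementary
extension of $K$. In both cases of the theorem,
\begin{equation}\label{e.fin}
\text{the interval $[\,|m|r,\,r\,]$ of $\Gamma_M^\times$ is finite, for all $m$
and all $r\in\Gamma_M^\times$.}
\end{equation}
Indeed, it is a single point in equi-characteristic $0$. In residue
characteristic $p$, it is covered by finitely many translates of $[|p|,1]$,
which has the same finite size in $M$ as in $K$.

\section{Lemmas}\label{s.lem}

Near a given point, only one element of the set $C$ matters (compare
\cite[Section~2.1]{CHR}).

\begin{lem}\label{l.centre}
Let $A=\acl(A)\subseteq M$, let $X\subseteq M$ be
$(A\cup\RV_{|n|,M})$-definable, and let $\alpha\in X$. Then there are $c\in A$
and $m$ such that $X$ contains every $x\in M$ with
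$\rv_{|m|}(x-c)=\rv_{|m|}(\alpha-c)$.
\end{lem}

\begin{proof}
Take $C$ and $m$ from Definition~\ref{d.hmin}, and let $c\in C\subseteq A$
minimize $|\alpha-c|$. If $x\ne\alpha$ is as in the statement, then
$|x-\alpha|<|m|\cdot|\alpha-c|\le|m|\cdot|\alpha-c'|$ for all $c'\in C$. By
\eqref{e.rv}, $\rv_{|m|}(x-c')=\rv_{|m|}(\alpha-c')$ for all $c'\in C$, so
$x\in X$.
\end{proof}

\begin{lem}\label{l.chain}
Let $A$, $X$ and $\alpha$ be as in Lemma~\ref{l.centre}. Let $\cB$ be a chain
of balls of $M$, each containing $\alpha$ and meeting $A$, such that no element
of $A$ lies in all of them. Then some member of $\cB$ is contained in $X$.
\end{lem}

\begin{proof}
Take $c$ and $m$ from Lemma~\ref{l.centre}. Some $B_{\le r}(\alpha)\in\cB$
omits $c$, so $r<|\alpha-c|$. The assumptions imply that $\cB$ has no smallest
member, so by \eqref{e.fin} it has a member $B$ of radius less than $|m|r$.
Every $x\in B$ satisfies $|x-\alpha|<|m|\cdot|\alpha-c|$, and hence lies in $X$
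by \eqref{e.rv} and the choice of $c$ and $m$.
\end{proof}

\section{Spherically complete models}\label{s.main}

For this section, choose $M\succ K$ to be $(\#K)^+$-saturated.

\begin{defn}
A set $A$ with $K\subseteq A\subseteq M$ is \emph{tight} if, for every $n$,
each non-empty $A$-definable subset of $\RV_{|n|,M}$ meets $\RV_{|n|,K}$.
\end{defn}

\begin{prop}\label{p.main}
Every maximal tight set $L$ is a spherically complete immediate elementary
extension of $K$.
\end{prop}

\begin{proof}
There are three things to check.

\begin{claima*}
$L=\acl(L)$, and $L$ is an immediate field extension of $K$.
\end{claima*}

\begin{claimb*}
$L\prec M$, and hence $K\prec L$.
\end{claimb*}

\begin{claimc*}
$L$ is spherically complete.
\end{claimc*}

For $\alpha\in M$, the $(L\cup\{\alpha\})$-definable subsets of $\RV_{|n|,M}$
are the fibers $W_\alpha$ of the $L$-definable sets
$W\subseteq M\times\RV_{|n|,M}$. The maximality of $L$ therefore says:
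\begin{equation}\label{e.max}
\text{if, for all $n$, each such non-empty $W_\alpha$ meets $\RV_{|n|,K}$, then
$\alpha\in L$.}
\end{equation}

\begin{proof}[Proof of Claim A]\renewcommand{\qedsymbol}{$\square$ (Claim A)}
Let $\alpha\in\acl(L)$ and let $W_\alpha\neq\emptyset$ be as in \eqref{e.max}.
Among the $L$-definable sets containing $\alpha$ there is a finite one, and so
a smallest one, $D$. By tightness, the non-empty $L$-definable set
\[
\bigcup_{x\in D}W_x
\]
contains $\rv_{|n|}(a)$ for some $a\in K$. Then
$\{x\in D:\rv_{|n|}(a)\notin W_x\}$ is a proper $L$-definable subset of $D$, so
it omits $\alpha$. Thus $\rv_{|n|}(a)\in W_\alpha$, and \eqref{e.max} gives
$\alpha\in L$.

In particular, $L$ is a field. Tightness, applied to the singletons
$\{\rv(b)\}$ with $b\in L$, gives $\RV_L=\RV_K$.
\end{proof}

\begin{proof}[Proof of Claim B]\renewcommand{\qedsymbol}{$\square$ (Claim B)}
We use the Tarski--Vaught test. Let $X\subseteq M$ be non-empty and
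$L$-definable. By Claim~A, Lemma~\ref{l.centre} applies with $A=L$ and any point
of $X$. It provides $c\in L$ and $m$ for which the $L$-definable set
\[
\{\xi\in\RV_{|m|,M}: c+\rv_{|m|}^{-1}(\xi)\subseteq X\}
\]
is non-empty. By tightness, this set contains $\rv_{|m|}(a)$ for some $a\in K$.
Then $c+a\in X\cap L$.
\end{proof}

\begin{proof}[Proof of Claim C]\renewcommand{\qedsymbol}{$\square$ (Claim C)}
Suppose that some chain of balls of $L$ has empty intersection, and let $\cB$ be
the chain of $L$-definable balls of $M$ with the same centres and radii.
Distinct members have distinct radii in $\Gamma_L^\times=\Gamma_K^\times$, so
$\#\cB\le\#K$. By saturation, they have a common point $\alpha\in M$, and
necessarily $\alpha\notin L$.

Let $W_\alpha\ne\emptyset$ be as in \eqref{e.max}, and pick $\xi\in W_\alpha$.
The set $X:=\{x\in M:\xi\in W_x\}$ is $(L\cup\{\xi\})$-definable and contains
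$\alpha$. By Lemma~\ref{l.chain} with $A=L$, there is a $B\in\cB$ with
$\alpha\in B\subseteq X$. Therefore
\[
\xi\in\bigcap_{x\in B}W_x\subseteq W_\alpha.
\]
This intersection is $L$-definable and non-empty, so it meets $\RV_{|n|,K}$,
and hence so does $W_\alpha$. Now \eqref{e.max} gives $\alpha\in L$, a
contradiction.
\end{proof}

Together, the three claims are the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The set $K$ is tight because $K\prec M$. The union of a non-empty chain of tight
sets is tight because a formula has only finitely many parameters. So Zorn's
Lemma yields a maximal tight set, to which Proposition~\ref{p.main} applies.
\end{proof}

\section{Related questions}\label{s.qu}

Bradley-Williams and Halupczok ask whether $L$ is unique in the expanded
language \cite[Question~4.1]{BWH}. This is known for power bounded $T$-convex
valued fields \cite[Corollary~1.12]{Kap2021}, and
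\cite[Corollary~7.3]{BvdD} is an analogous statement for analytic structures.
With Lemma~\ref{l.chain}, the classical method of \cite{Kap1942} gives it in
general.

\begin{prop}
Let $K$ be as in Theorem~\ref{t.main}. Any two spherically complete immediate
elementary extensions $L_1$ and $L_2$ of $K$ are isomorphic over $K$ in the
expanded language.
\end{prop}

\begin{proof}
Extend the identity of $K$ to a maximal partial elementary map
$f\colon A\to L_2$ with $A\subseteq L_1$. Elementary maps extend to algebraic
closures, so $A=\acl(A)$.

Suppose that $\alpha\in L_1\setminus A$. The balls
$B_c:=B_{\le|\alpha-c|}(c)$, for $c\in A$, all contain $\alpha$ and so form a
chain. They are $A$-definable, since their radii lie in $\Gamma_K^\times$. No
$c\in A$ lies in all of them: if $a\in K$ is chosen with
$\rv(a)=\rv(\alpha-c)$, then $|\alpha-c-a|<|a|$, so $c\notin B_{c+a}$. By
Lemma~\ref{l.chain} with $M=L_1$, every $A$-definable set containing $\alpha$
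contains some $B_c$. Applying $f$ to the parameters of the $B_c$ gives a chain
of balls of $L_2$, which has a common point $\beta$. Then
$\alpha\mapsto\beta$ extends $f$ to a larger elementary map, a contradiction.

Thus $A=L_1$. The field $f(L_1)$ is spherically complete, hence maximal, and
$L_2$ is an immediate extension of it. So $f$ is surjective.
\end{proof}

Finite ramification entered only through \eqref{e.fin}, in
Lemma~\ref{l.chain}. It cannot simply be omitted: \cite[Example~1.5]{BWH} is a
$0$-\hmix-minimal field with a \emph{definable} chain of balls whose
intersection is empty. Whether it is enough to exclude such chains is
\cite[Question~4.2]{BWH}, which we do not address. Without Hensel minimality,
excluding them is not enough. Freni \cite{Fre} proved that no $T$-convex valued
field has such a chain, whereas the non-trivially valued ones that define an
exponential are never spherically complete \cite{KKS}.

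\end{document}
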